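# Optimal Language Watermarks under Limited Computation and Key Reuse

Claude

*Autonomous unpublished manuscript*

## Abstract

A watermark that preserves the output distribution of a language model can be detected only if the text has enough entropy. At false-positive rate $e^{-\lambda}$, about $\lambda$ nats suffice in principle. When the detector does not know the model, however, the standard token-by-token watermarks need order $\sqrt{n\lambda}$ nats to cover every model on $n$ tokens. Reusing the key adds a second difficulty, because pseudorandom collisions make the outputs dependent.

We determine the least sufficient entropy over all samplers and detectors. If the sampler may call the model $Nn$ times per text and one key serves $T$ texts, then, under mild growth conditions and as $N\to\infty$, the threshold is
$$(1+o(1))\Big(\lambda+\frac{\lambda\log(n/\lambda)}{\log N}+2\log T\Big).$$
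For each fixed $N>1$ this formula is correct up to a constant factor. Thus any fixed fraction of extra model calls reduces the dependence on the length from $\sqrt n$ to $\log n$.

The upper bound is attained by an exactly unbiased search sampler and a linear-time detector, with no assumption on the model. The lower bound allows arbitrary keys and unlimited computation between calls. A block version of the watermark survives a number of adversarial edits that is optimal up to logarithmic factors.

## 1 Introduction

Large language models (LLMs) write a growing share of the text that people read, and it is often important to know whether a document came from one. In watermarking, the provider lets a secret key influence the random choices made during generation. A verifier who holds the key then tests whether the text depends on it [1, 7, 16, 17]. Two properties are commonly required. The watermark should be *unbiased*, so that the text has the distribution prescribed by the model. The detector should be *model-agnostic*, because the verifier seldom has the model or the prompt.

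Much of the statistical theory fixes a sampler and optimizes its detector. Li et al. [20] did this for the Gumbel-max and inverse transform watermarks. Cai, Li, Long, Su and Wen [3] extended the analysis to *pseudorandom collisions*, which occur when a repeated context makes the sampler reuse its pseudorandom variables. They point out that collisions are most frequent when generation is nearly deterministic, and that a fair comparison of watermarks must account for them. Behind this work lies a design problem: to find the best of all watermarks when the text has little randomness and the key is used many times.

The natural yardstick is the entropy that a text must have before its watermark can be detected. Let $n$ be the length and $\alpha=e^{-\lambda}$ the Type I error. With unlimited computation, about $\lambda$ nats are necessary and sufficient [14, 15], but the optimal constructions act on the distribution of the entire text. For efficient schemes and arbitrary models, the known guarantees require entropy of order $\sqrt{n\lambda}$ [1, 19], or $\lambda\sqrt n$ for the scheme of Christ, Gunn and Zamir [6], which also controls collisions. Lattimore [19] showed that the square root is unavoidable for token-by-token watermarks. A long answer that contains only a few real choices is therefore out of their reach.

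This raises the question that we answer here. How much entropy does the best watermark need, given the number of model calls it may make and the number of times its key is used?

### 1.1 Our Contributions

**The entropy threshold.** Section 3 defines the least entropy $H^\star$ at which some watermark works for every model. Theorem 3.1 determines $H^\star$ to first order when the overhead $N$ tends to infinity, however slowly, and up to a constant factor for each fixed $N>1$. The answer is a sum of three terms, which pay for significance, limited computation and collisions. Table 1 lists some special cases.

| Model calls per text | Entropy threshold $H^\star$ |
|---|---|
| $n$ | at least $\sqrt{n\lambda}/5$ |
| $Nn$, with $N>1$ fixed | $\Theta(\lambda\log n)$ |
| $n^{1+a}$, with $a>0$ fixed | $(1+1/a+o(1))\,\lambda$ |

*Table 1: The threshold for one use of the key, when $\log n\ll\lambda\le n^{o(1)}$. The first row is a variant of a bound in [19]. The other two rows are new.*

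**An optimal watermark.** In Section 4 the key marks a sparse random set of strings, and the sampler searches the tree of continuations for marked ones. Every successful trial stays in the output, yet the output is exactly unbiased. When all errors are $e^{-\lambda}$ and the key is used $e^{\lambda}$ times, the entropy requirement $O(\lambda\sqrt n)$ of [6] drops to $O(\lambda\log n)$ with $2n$ calls. With $n^{1+a}$ calls it drops to $O(\lambda+\log n)$. Both bounds are for vocabularies of polynomial size.

**Limits for arbitrary watermarks.** Section 5 constructs a random model on which each moment of choice holds about $\log(Nn/\lambda)$ nats, while no sampler can extract more than $\log(28N)$ nats of evidence from it. We also show that an additional $2\log T$ nats are lost to collisions.

### 1.2 Related Work

Optimal detection for a given sampler is studied in [3, 20]. The closest result on optimal samplers is Lattimore's [19]. He proves that the Gumbel-max watermark with a power-law score is nearly optimal among token-by-token schemes when the next-token distributions are i.i.d. Huang et al. [15] and He et al. [14] find the optimal errors when the whole text is treated as one sample, with no limit on computation. Our theorem describes the range between these two settings.

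Several watermarks already spend extra computation. They choose among candidate continuations [2, 11], watermark pairs of tokens [4], or apply rejection sampling to blocks of guaranteed min-entropy [8]. We know of no earlier efficient unbiased scheme with a guarantee below $\sqrt n$ in terms of total entropy alone, and of no earlier lower bound in terms of the number of calls. The benefit of looking ahead has a classical analogue in coding for defective memories [18] and in wet-paper steganography [10], where the encoder sees all free positions in advance. In a language model each choice changes the later distributions, so this knowledge has to be bought with calls.

Collisions are discussed in [3, 7, 9, 17, 22]. We borrow two ideas from [6]: to collect entropy before using the key, and to restart in blocks that the detector finds by scanning. The step in which our sampler subtracts rejected mass and renormalizes comes from greedy rejection sampling [13] and also appears in speculative decoding [21]. Our score is a truncation of Aaronson's logarithmic score [1]. Watermarks built from pseudorandom codes [5, 12] tolerate a constant rate of edits, but they are designed for text whose entropy is proportional to its length.

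## 2 Preliminaries

**Language models and empirical entropy.** Let $\mathcal W$ be a vocabulary of size $V\ge2$. A *model* $P$, which includes the prompt, assigns a next-token prediction (NTP) distribution $P(\cdot\mid v)$ to every string $v$ of length less than $n$. Shorter answers are padded with an end symbol. We write $P(v)$ for the probability that the text begins with $v$, and $P(u\mid v)=P(u)/P(v)$ when $u$ extends $v$. The *empirical entropy* of $v$ is $\sigma(v)=-\log P(v)$, where logarithms are natural. *Plain sampling* means drawing tokens from the NTP distributions with private randomness.

**Model calls.** A *call* at $v$ returns $P(\cdot\mid v)$. A nonempty string can be called only after its parent, which is the string with its last token removed. Likewise, a text can be output only after its parent has been called. One call thus corresponds to one step of a transformer with cached states, and plain sampling makes exactly $n$ calls.

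**Keys.** As in [3, 6], we idealize the keyed hash function as a random function. Our construction uses independent variables $U_v\sim\mathrm{Unif}(0,1)$, one for each nonempty string $v$. Our lower bounds allow the key to be any random object.

**Two standard inequalities.** Chernoff's bound states that a binomial variable with mean $\mu$ falls below $\mu-x$ with probability at most $e^{-x^2/(2\mu)}$. Ville's inequality states that a nonnegative supermartingale started at $1$ reaches $1/\alpha$ with probability at most $\alpha$.

## 3 A Statistical Framework for Watermarks with a Budget

### 3.1 Problem Formulation

A *watermark* consists of a random key $\zeta$, a sampler, and a detector $\varphi(\zeta,x)\in\{0,1\}$. The key is independent of the model. The sampler uses the key, private randomness and at most $Q=Nn$ calls to produce a text $X\in\mathcal W^n$, and it keeps no memory between runs. The detector sees only the key and the text. We say that $x$ is *flagged* if $\varphi(\zeta,x)=1$.

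**Definition 3.1 (Entropy threshold).** Given $\alpha=e^{-\lambda}$, $\delta\in(0,1)$ and an integer $T\ge1$, a watermark *works at entropy $H$* if the following hold.

1. **(Type I error)** Every fixed $x\in\mathcal W^n$ is flagged with probability at most $\alpha$.
2. **(Unbiasedness)** For every model $P$, a single output has law $P$. If the sampler is run $T$ times with one key, on models chosen adaptively from the earlier outputs, then the joint law of the outputs is within total variation $\delta$ of plain sampling.
3. **(Type II error)** In each of these runs, $\mathbb P\big(\sigma(X)\ge H\text{ and }X\text{ is not flagged}\big)\le\delta$.

The *entropy threshold* $H^\star$ is the infimum of all $H$ at which some watermark with budget $Q$ works.

*Remark 3.1 (Comparison with previous work).* Condition 1 covers every human text that is independent of the key, however repetitive it is. Condition 3 follows the notion of completeness in [6]. In contrast to [3, 20], we need no belief class, and the NTP distributions may depend arbitrarily on the history.

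### 3.2 The Entropy Threshold

Put $\psi(N)=\log N-1+1/N$, which is positive for $N>1$.

**Theorem 3.1 (Entropy threshold).** *Fix $\delta\in(0,1/8]$ and $N_0>1$. Let $n\to\infty$, and let $N\ge N_0$, $\lambda$, $T$ and $V$ depend on $n$ so that*
$$\lambda+\log T=o(n),\qquad \log(2N)=o(\lambda),$$
*and, unless $T=1$, also $\log(nV)=o(\lambda)$. Then*
$$(1-o(1))\left[\frac{\lambda\log(Nn/\lambda)}{\log(28N)}+2\log T\right]\le H^\star\le(1+o(1))\left[\frac{\lambda\log(Nn/\lambda)}{\psi(N)}+2\log T\right].$$
*In particular, if $N\to\infty$, then*
$$H^\star=(1+o(1))\left[\lambda+\frac{\lambda\log(n/\lambda)}{\log N}+2\log T\right].\tag{1}$$

**Discussion of the three terms.** The first term in (1) is the information-theoretic minimum. The second arises because the detector does not know where in the text the model had a choice. Computation reduces this cost, at the rate $1/\log N$. The third is a birthday bound. It is additive, so collisions do not change the rate at which the remaining entropy turns into evidence.

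**Fixed significance levels.** Both bounds come from finite-sample results. For example, fix $\delta\le1/8$, $N>1$ and $\alpha\le1/(112N)$, and let $T=1$. Then Corollary 4.1, applied with both errors equal to $\min\{\alpha,\delta\}$, and Theorem 5.1 with $k=1$ give $H^\star=\Theta(\log n)$.

## 4 An Optimal Watermark

### 4.1 The Sampler and the Detection Rule

Fix $p\in(0,1)$ and call a string $v$ *marked* if $U_v\le p$. The sampler maintains a set $F$ of candidate strings with weights $q$ that sum to one. Let $h_0=0$ if $T=1$, and $h_0=\log(4QT^2/\delta)$ otherwise.

**Algorithm 1 (Search sampler).**

1. *Header.* Use plain sampling until the current string $Y$ has $\sigma(Y)\ge h_0$ or length $n$. Let $d=|Y|$, $F=\{Y\}$ and $q(Y)=1$.
2. For $t=d+1,\dots,n$:
   - (a) *Budget.* If $(\text{calls so far})+|F|+n-t>Q$, draw a string from $q$, complete it by plain sampling, output it, and halt.
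   - (b) *Expansion.* Call every $v\in F$. Replace $v$ by the strings $vw$ with $P(w\mid v)>0$, with weights $q(v)P(w\mid v)$.
   - (c) *Trials.* Go through the strings $u\in F$ in a fixed order. Let $a=\min\{p,q(u)\}$, using the current weight. If $U_u\le a$, *accept* $u$: set $F=\{u\}$ and $q(u)=1$, and go to the next $t$. Otherwise subtract $a$ from $q(u)$, divide all weights by $1-a$, and delete $u$ if its weight is zero.
3. Output a string drawn from $q$.

All draws use private randomness. If the normalization is stored as one scalar, the sampler takes $O(QV)$ arithmetic operations and key evaluations.

The detector has one more parameter $\theta\in(0,1)$. Define
$$b=\log\frac4p,\qquad c=p\Big(\frac{e^{\theta b}}{1-\theta}-1\Big),\qquad S_i(x)=\sum_{t=i+1}^n\mathbf 1\{U_{x_{1:t}}\le p\}\,\log\frac4{U_{x_{1:t}}}.$$
It flags $x$ if
$$\max_{0\le i<n}\big\{\theta S_i(x)-(n-i)c\big\}\ge\lambda.\tag{2}$$

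**Why the search helps.** A candidate is called only if it was accepted or survived a trial with success probability $p$. Every accepted string is a marked prefix of the output. Spending $Q$ calls therefore leaves about $\kappa=Qp$ marks, whereas human text has about $\kappa/N$. The Kullback–Leibler divergence between Poisson laws with these means is $\kappa\psi(N)$, so we need $\kappa\approx\lambda/\psi(N)$. Each mark uses about $\log(1/p)\approx\log(Nn/\lambda)$ nats of entropy, wherever in the text that entropy lies. If a very unlikely token uses more, its key value is correspondingly small, and the logarithmic score credits the excess.

### 4.2 Detection Guarantees

**Theorem 4.1 (Finite-sample guarantee).** *Let $Q\ge n$ and $s=(\lambda+nc)/\theta$. Suppose that*
$$\frac sb\le Qp-\sqrt{2Qp\log(4/\delta)}.\tag{3}$$
*Then Algorithm 1 with the rule (2) works at entropy*
$$H=s+\log\frac{16}{p\delta^2}+g_T,$$
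*where $g_1=0$ and $g_T=2\log T+\log(16QnV/\delta^2)$ for $T\ge2$.*

The next corollary makes all the errors exponentially small.

**Corollary 4.1.** *For each $N_0>1$ there is a constant $C$ with the following property. If $N\ge N_0$, $\delta=\alpha\le1/e$ and $n\ge C\lambda$, then for suitable $p$ and $\theta$ the watermark works at entropy*
$$C\Big(\lambda+\frac{\lambda\log(n/\lambda)}{\log N}+\log(NnVT)\Big).$$
*The factor $V$ can be omitted when $T=1$.*

### 4.3 Application to Edited Text

Algorithm 1 hashes whole prefixes, so an early edit can erase the watermark. Restarting it in blocks makes the hashing local. Different blocks may then collide, but each block is just one more use of the key, and Theorem 4.1 already accounts for that.

**Corollary 4.2 (Adversarial edits).** *There is an absolute constant $C$ with the following property. Let $r\ge0$ be an integer, $L\ge n$, $\alpha\le1/e$ and $\Lambda=\log(LVT/\alpha)$, and suppose that $n\ge C(r+1)\Lambda$. There are a sampler with at most $9n$ calls per text and a polynomial-time detector for documents of at most $L$ tokens such that:*

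1. *Every fixed document is flagged with probability at most $\alpha$.*
2. *The outputs of $T$ adaptive runs are within total variation $\alpha$ of plain sampling.*
3. *In each run, with probability at least $1-3\alpha$, either $\sigma(X)<C(r+1)\Lambda\log n$, or the detector flags every document that contains a passage within edit distance $r$ of $X$.*

The edits may be chosen with knowledge of the key. The linear dependence on $r$ is necessary. If the model outputs $r$ fair bits followed by zeros, then $r$ substitutions make the text independent of the key.

## 5 Limits for Arbitrary Watermarks

**Theorem 5.1 (Finite-sample lower bound).** *Let $\delta\le1/8$. Take $(h,D)=(0,1)$, or, if $T\ge256$, take either this pair or*
$$(h,D)=\big(\lceil2\log_2T\rceil+3,\ 2^{16}Q\big).$$
*Let $k,j\ge1$ be integers with*
$$j2^j\le\frac{Nn}{2k},\qquad h+kj\le\frac n2,\qquad 4D\alpha(28N)^k\le1.\tag{4}$$
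*Then no watermark with budget $Q=Nn$ works at entropy $(h+kj)\log2$.*

**Why the bound holds.** The hard model has $k$ long slots. Each slot is deterministic except for $j$ fair bits at a hidden location, and these bits change everything that follows. The sampler can choose the bits to suit the key. The detector must then guess their location, which cancels all but about $\log N$ nats of the gain. Alternatively, the sampler can explore several continuations, but it can afford only about $N$ of them per slot. The proof shows that no adaptive combination of these strategies does substantially better.

With no extra calls the threshold is much larger. The following is a variant of the example of rare high-entropy tokens in [19], stated here for arbitrary keys.

**Proposition 5.1 (No lookahead).** *If $N=1$, $\delta\le1/8$ and $16\le\lambda\le n$, then $H^\star\ge\sqrt{n\lambda}/5$.*

*Remark 5.1.* In Proposition 5.1, and in Theorem 5.1 with $h=0$, unbiasedness is used only to ensure that the output has positive probability under the model. The proposition therefore applies to the windowed Gumbel-max and inverse transform watermarks of [3], whatever detection rule is used.

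## 6 Proof of Main Results

This section proves the three theorems. The lemmas, the corollaries and Proposition 5.1 are proved in the Supplementary Material.

### 6.1 Proof of Theorem 4.1

**Lemma 6.1 (Unbiasedness).** *Algorithm 1 makes at most $Q$ calls. With a fresh key, its output has law $P$.*

Say that a run *collides* if its header has length less than $n$ and was called in an earlier run.

**Lemma 6.2 (Collisions).** *Given the earlier runs, a run collides with probability at most $\delta/(4T)$. Given the earlier runs and a header $Y$ with $d<n$ that does not collide, the variables $U_v$ with $v$ strictly extending $Y$ are independent and uniform.*

The next two lemmas are conditional on the earlier runs and on such a header.

**Lemma 6.3 (Entropy yields score).** *With probability at least $1-\delta/4$, either the sampler halts in step 2(a), or*
$$S_d(X)\ge\sigma(X)-\sigma(Y)-\log\frac{16}{p\delta^2}.$$

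**Lemma 6.4 (Calls yield marks).** *With probability at least $1-\delta/4$, either the sampler does not halt in step 2(a), or at least $(Q-d)p-\sqrt{2Qp\log(4/\delta)}$ prefixes of $X$ longer than $Y$ are marked.*

*Proof of Theorem 4.1.* **Type I error.** The prefixes of a fixed text are distinct strings, so their key values are independent. For a uniform variable $U$,
$$\mathbb E\exp\big(\theta\,\mathbf 1\{U\le p\}\log(4/U)\big)=1-p+\frac{4^\theta p^{1-\theta}}{1-\theta}=1+c\le e^c.$$
Hence $\exp(\theta S_i(x)-(n-i)c)$ is a supermartingale as $i$ decreases from $n$ to $0$. Ville's inequality gives level $\alpha$.

**Unbiasedness.** If each run had an independent key, Lemma 6.1 would make the outputs exactly those of plain sampling. By Lemma 6.2, this experiment can be coupled with the real one so that the two agree until a run collides. The total variation distance is therefore at most $\delta/4$.

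**Type II error.** We first show that $\sigma(Y)\le g_T$ with probability at least $1-\delta/4$. This is trivial for $T=1$. For $T\ge2$, except with probability $\delta/4$, every header token has conditional probability at least $\delta/(4nV)$. In that case $\sigma(Y)\le h_0+\log(4nV/\delta)=g_T$.

So, outside an event of probability $\delta$, we have $\sigma(Y)\le g_T$, the run does not collide, and the conclusions of Lemmas 6.3 and 6.4 hold whenever $d<n$. Suppose also that $\sigma(X)\ge H$. Then $d<n$, since $H>g_T$.

If the sampler does not halt in step 2(a), Lemma 6.3 gives $S_d(X)\ge s$. If it does, Lemma 6.4 and (3) give at least $s/b-dp$ marks, each of which contributes at least $b$. In both cases $S_d(X)\ge s-dpb$. Since $c\ge p(e^{\theta b}-1)\ge\theta pb$,
$$\theta S_d(X)-(n-d)c\ge\lambda+d(c-\theta pb)\ge\lambda,$$
and $X$ is flagged. ∎

### 6.2 Proof of Theorem 5.1

**The random model.** Put $M=2^j$, $m=\lceil n/(2kj)\rceil$ and $n'=h+kmj$. By (4),
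$$M\le Nm,\qquad n\le2kmj,\qquad n'<n.\tag{5}$$
Identify two tokens with $0$ and $1$. The first $h$ positions form the *opening*. They are followed by $k$ *slots*, each consisting of $m$ *cells* of $j$ positions.

To every binary string $v$ that ends where a slot begins, attach a uniform index $J(v)\in\{1,\dots,m\}$. To every binary string $v$ that ends where a cell begins, attach a uniform word $f(v)\in\{0,1\}^j$. These variables are independent of each other and of the key. They define a model as follows.

- The opening consists of fair bits.
- In a slot entered from the string $v$, cell number $J(v)$ is *free* and consists of fair bits.
- Every other cell is *forced*. If it is entered from the string $v'$, its content is $f(v')$.
- After position $n'$, and at strings of probability zero, the next token is $0$.

Every text of positive probability has empirical entropy exactly $(h+kj)\log2$. If a watermark worked at this entropy, its output would be flagged with probability at least $7/8$ for every such model. We show that the average of this probability is smaller.

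**Labelled strings.** Condition on the key. A *labelled string* is a pair $(v,\tau)$, where $v$ is a binary string that ends at the end of the opening or of a cell. The list $\tau$ specifies one cell in each slot that $v$ enters, and all of these cells must lie within $v$. Let $\mathcal E(v,\tau)$ be the event that $P(v)>0$ and that the free cells along $v$ are those in $\tau$. Define
$$\rho(v,\tau)=\mathbb P\big(v\text{ is called}\mid\mathcal E(v,\tau)\big),$$
where the probability is over the model and the private randomness. For an opening $y$ the list is empty, and we write $\rho(y)$.

**Lemma 6.5 (Locality).** *The events $\mathcal E(v,\tau)$ and $\{v\text{ is called}\}$ are jointly independent of the variables attached to $v$ and its extensions. Consequently, if $v'$ extends $v$ and $\tau'$ extends $\tau$, then $\rho(v',\tau')\le\rho(v,\tau)$.*

Let $x\in\{0,1\}^{n'}$ and $\tau\in\{1,\dots,m\}^k$. Write $x^i$ for the prefix of $x$ that ends with slot $i$, so that $x^0$ is the opening. With the convention $0/0=0$, define
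$$\pi_i(t)=\frac{\rho\big(x^i,(\tau_1,\dots,\tau_{i-1},t)\big)}{\rho\big(x^{i-1},(\tau_1,\dots,\tau_{i-1})\big)}\in[0,1],\qquad G_i=\sum_{t\le\tau_i}\pi_i(t).$$
The ratios telescope:
$$\rho(x,\tau)=\rho(x^0)\prod_{i=1}^k\pi_i(\tau_i).\tag{6}$$

Informally, $G_i$ counts the locations, up to the true one, at which a free cell would also have led the sampler to this content of slot $i$. The next lemma shows that such alternative explanations cost calls. The one after it shows that a text with few of them cannot be very likely.

**Lemma 6.6 (Few explanations).** *Evaluate $G_1,\dots,G_k$ at the output and its true free cells, and let $\gamma=2k+4Q/(jM)$. Then $\mathbb P(\sum_iG_i>\gamma)\le1/4$.*

**Lemma 6.7 (Counting).** *For every $x\in\{0,1\}^{n'}$,*
$$\sum_{\tau}\mathbf 1\Big\{\sum_iG_i\le\gamma\Big\}\prod_{i=1}^k\pi_i(\tau_i)\le\Big(\frac{e\gamma}k\Big)^k.$$

Finally, let $B=\{y\in\{0,1\}^h:\rho(y)>D2^{-h}\}$. This set depends only on the key.

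**Lemma 6.8 (Birthday bound).** *Under Condition 2 of Definition 3.1, the opening of $X$ lies in $B$ with probability at most $1/3$, on average over the key and the model.*

*Proof of Theorem 5.1.* Let $A$ be the set of $x\in\{0,1\}^{n'}$ such that $x$ followed by zeros is flagged. Condition 1 gives $\mathbb E|A|\le\alpha2^{n'}$. For every $x$ and $\tau$,
$$\mathbb P(\mathcal E(x,\tau))=m^{-k}M^{-k(m-1)}=(M/m)^k\,2^{h-n'}.$$
Since $n'<n$, the output can begin with $x$ only if $x$ is called. Thus, given the key, (6) and Lemma 6.7 yield
$$\begin{aligned}
\mathbb P\Big(X\text{ is flagged},\ X_{1:h}\notin B,\ \sum_iG_i\le\gamma\Big)
&\le\sum_{x\in A,\ x^0\notin B}\ \sum_\tau\mathbb P(\mathcal E(x,\tau))\,\rho(x,\tau)\,\mathbf 1\Big\{\sum_iG_i\le\gamma\Big\}\\
&\le D\,|A|\,2^{-n'}\Big(\frac{e\gamma M}{km}\Big)^k.
\end{aligned}$$
By (5),
$$\frac{e\gamma M}{km}=e\Big(\frac{2M}m+\frac{4Q}{kmj}\Big)\le10eN\le28N.$$
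Average over the key and apply Lemmas 6.6 and 6.8. The output is flagged with probability at most
$$\frac13+\frac14+D\alpha(28N)^k\le\frac56<\frac78.$$
This completes the proof. ∎

### 6.3 Proof of Theorem 3.1

**Upper bound.** There is a constant $c_0>0$ such that $c_0\log N\le\psi(N)\le\log N$ for all $N\ge N_0$. Fix $\varepsilon>0$ and choose
$$\kappa=\frac{(1+\varepsilon)\lambda}{\psi(N)},\qquad p=\frac\kappa Q,\qquad\theta=\frac{\log N}b.$$
The growth conditions give $\kappa\to\infty$ and $\kappa=o(n)$. Since $b=\log N+\log(4n/\kappa)$,
$$\frac1{1-\theta}=1+\frac{\log N}{\log(4n/\kappa)}=1+o(\log N).$$
Hence $nc=\kappa\,(1-1/N+o(\log N))$, and
$$\frac sb=\frac{\lambda+nc}{\log N}=\kappa\Big(1-\frac{\varepsilon\,\psi(N)}{(1+\varepsilon)\log N}+o(1)\Big)\le\kappa\Big(1-\frac{\varepsilon c_0}{1+\varepsilon}+o(1)\Big).$$
So (3) holds for large $n$, and Theorem 4.1 gives $H^\star\le(\kappa+1)b+O(1)+g_T$. Here
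$$b\le\log(Nn/\lambda)+\log(4\log N)\le(1+o(1))\log(Nn/\lambda),$$
and $g_T=2\log T+o(\lambda)$. Letting $\varepsilon\to0$ proves the upper bound.

**Lower bound.** In Theorem 5.1, take $(h,D)=(0,1)$ if $T<256$, and the other pair otherwise. In both cases $h\log2=2\log T+O(1)$ and $\log D=o(\lambda)$. Let
$$k=\Big\lfloor\frac{\lambda-\log(4D)}{\log(28N)}\Big\rfloor=(1-o(1))\frac\lambda{\log(28N)},$$
and let $j$ be the largest integer with $j2^j\le Nn/(2k)$. Since $k\le\lambda=o(n)$, we have $j\log2\ge(1-o(1))\log(Nn/\lambda)$. Moreover,
$$kj\log2\le k\log N+k\log(n/k)=o(n)$$
and $h=o(n)$. Thus (4) holds for large $n$, and $H^\star\ge(h+kj)\log2$ is the stated bound.

When $N\to\infty$, both $\psi(N)$ and $\log(28N)$ equal $(1+o(1))\log N$, which gives (1). ∎

## 7 Discussion

We have determined how much entropy an unbiased, model-agnostic watermark needs as a function of its computation and of the reuse of its key. The square-root requirement of existing schemes comes from sampling one token at a time, and no detection rule can remove it. A constant-factor increase in model calls replaces it by a logarithm. Collisions add $2\log T$ nats, for the best watermark as well as for ours.

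Several questions remain. For fixed $N$, our bounds place the evidence gained per $\log(Nn/\lambda)$ nats between $\psi(N)$ and $\log(28N)$, and the exact constant is open. Since $\psi(N)\approx(N-1)^2/2$ near $1$, our guarantee at very small overheads is useful only for very long texts. Corollary 4.2 leaves a logarithmic gap in the number of edits and does not address paraphrasing.

The threshold is also a worst case over models that are accessed through calls. For models with steady entropy, token-by-token watermarks can do much better than their worst case [19], and a sampler that exploits the internal structure of a model may evade our lower bound. We have run no experiments. It would be useful to measure the gain from search on code and other nearly deterministic outputs.

# Supplementary Material

Section A contains the remaining proofs for the watermark of Section 4. Section B contains those for the lower bounds of Section 5.

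## A Proofs for the Optimal Watermark

### A.1 Proof of Lemma 6.1

If the budget check passes at level $t$, at least $n-t$ calls remain after the expansion. The check passes at $t=d+1$, where its left side equals $n$. If it fails at a later level $t$, the previous check has left at least $n-t+1$ calls, which is what the completion needs.

For a weight vector $q$, let $qP$ be the law of a text obtained by drawing a string from $q$ and completing it by plain sampling. During plain sampling, regard $q$ as the point mass at the current string. Initially $qP=P$. An expansion does not change $qP$, and a private draw does not change its conditional expectation.

In a trial, $U_u$ has not been read before. Writing $\mathbf e_u$ for the point mass at $u$, the expected new weight vector is therefore
$$a\,\mathbf e_u+(1-a)\,\frac{q-a\,\mathbf e_u}{1-a}=q.$$
Thus $qP$ is a martingale over a bounded number of steps. It ends at the point mass at $X$, so $X$ has law $P$. ∎

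### A.2 Proof of Lemma 6.2

For $T=1$ there are no earlier runs. Let $T\ge2$. The earlier runs called at most $TQ$ strings. The header is drawn by plain sampling, and any possible header $y$ of length less than $n$ has probability $P(y)\le e^{-h_0}$. The collision probability is thus at most $TQe^{-h_0}=\delta/(4T)$.

Suppose that an earlier run read $U_v$ for some $v$ strictly extending $Y$. That run called the parent of $v$, and hence all its prefixes, which include $Y$. So if there is no collision, none of these variables has been read, and they remain independent and uniform. ∎

### A.3 Proof of Lemma 6.3

At any moment, let $v^*$ be the last accepted string, or $Y$ if there is none. Let $Z$ be the product of $1-a$ over the failed trials since then. We claim that
$$Z\,q(v)\le P(v\mid v^*)\qquad\text{for all }v\in F.\tag{7}$$
This holds at the start and after each acceptance. An expansion multiplies both sides by $P(w\mid v)$, and a failed trial does not increase the left side. This proves (7).

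When $u$ is accepted, $U_u\le q(u)$. By (7),
$$\sigma(u)-\sigma(v^*)\le\log(1/U_u)+\log(1/Z).$$

Suppose that the sampler reaches step 3. Either $X$ is the last accepted string, or $X$ survived its trial and so had weight greater than $p$ at that moment. Since $Z$ only decreases between acceptances, in both cases the final values of $v^*$ and $Z$ satisfy
$$\sigma(X)-\sigma(v^*)\le\log(1/p)+\log(1/Z).$$
Let $\Gamma$ be the sum of $-\log(1-a)$ over all failed trials. Adding these inequalities gives
$$\sigma(X)-\sigma(Y)\le\sum_{u\text{ accepted}}\log\frac1{U_u}+\Gamma+\log\frac1p.\tag{8}$$

Let $K$ be the number of acceptances. A trial multiplies $2^{-K}e^{\Gamma/2}$ by a factor whose conditional mean is $a/2+\sqrt{1-a}\le1$. By Markov's inequality, with probability at least $1-\delta/4$,
$$\Gamma\le K\log4+2\log(4/\delta).$$
Every accepted string is a marked prefix of $X$ longer than $Y$, so $\sum_{u\text{ accepted}}\log(4/U_u)\le S_d(X)$. Substituting both bounds into (8) proves the lemma. ∎

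### A.4 Proof of Lemma 6.4

Call a trial *full* if $a=p$. If the sampler halts in step 2(a), then for each new prefix $u$ in the plain completion, count the comparison $U_u\le p$ as a further full trial. Every full trial examines a key value that has not been read before. The outcomes $\xi_1,\xi_2,\dots$ of the full trials, continued by independent coins after the last one, are therefore i.i.d. Bernoulli$(p)$. Each success is a marked prefix of $X$.

Let $m_1$ be the number of full trials, and $m_2$ the number of acceptances in trials that are not full. Suppose that the sampler halts at level $t$ after $Q'$ calls. Necessarily $t\ge d+2$.

Apart from $Y$ and its $d$ proper prefixes, each called string was either accepted or survived a full trial. The same holds for each member of the current set $F$, none of which has been called. The completion supplies $n-t+1$ more full trials. Because the budget check failed,
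$$m_1+m_2\ge(Q'-d-1)+|F|+(n-t+1)>Q-d.$$
The number of marked prefixes longer than $Y$ is therefore at least
$$m_2+\sum_{i\le m_1}\xi_i\ge\sum_{i\le Q-d}\xi_i.$$
The last sum is binomial with mean $(Q-d)p\le Qp$, and Chernoff's bound completes the proof. ∎

### A.5 Proof of Corollary 4.1

Choose $b_0\ge2$ and $\eta>0$, depending only on $N_0$, such that $(1+2/b_0)/\sqrt{N_0}\le1-\eta$. Then choose $A_0\ge4$ such that
$$2/\log N_0+\sqrt{6A_0}\le\eta A_0.$$
Set $\kappa=A_0\lambda$, $p=\kappa/Q$ and $\theta=(\log N)/(2b)$. If $C$ is large enough, then $p<1$ and $b\ge\log N+b_0$, so $\theta\le1/2$.

We have $e^{\theta b}=\sqrt N$, $1/(1-\theta)\le1+2\theta$ and $\sqrt N-1\le\theta b\sqrt N$. Hence $nc\le\kappa\theta(b+2)/\sqrt N$, and
$$\frac sb\le\frac{2\lambda}{\log N}+\frac{\kappa(1+2/b)}{\sqrt N}.\tag{9}$$
Since $\log(4/\delta)\le3\lambda$, the choice of $\eta$ and $A_0$ gives (3).

Because $\log N\le\sqrt N$ and $b\le\log(Nn/\lambda)$, inequality (9) also gives $s=O(\lambda\log(Nn/\lambda)/\log N)$. The other terms in Theorem 4.1 are $O(\lambda+\log(NnVT))$, and $V$ enters only through $g_T$. ∎

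### A.6 Proof of Corollary 4.2

Put $R=r+1$, $n_0=\lceil n/R\rceil$ and $\alpha'=\alpha/(2L^2)$. Add a blank symbol to the vocabulary. Apply Corollary 4.1 with length $n_0$, overhead $2$, errors $\alpha'$ and $2RT$ runs. The resulting watermark works at some entropy $H_0=O(\Lambda\log n)$.

**The sampler.** Generate the text in blocks. A block ends as soon as its empirical entropy, given the preceding text, reaches $H_0$. Such a block is called *complete*. Otherwise the block ends after $n_0$ tokens or at the end of the text.

Padded with blanks to length $n_0$, a block is the output of a model determined by the preceding text. A call to this model costs at most one call to $P$. Draw each block with Algorithm 1, and after $R$ complete blocks finish the text by plain sampling.

At most $R$ blocks are incomplete. Each text therefore takes at most $2R$ runs and at most $4Rn_0+n\le9n$ calls. Statement 2 follows from Condition 2 of Definition 3.1.

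**The detector.** Apply (2) to every substring of at most $n_0$ tokens, padded with blanks, and flag the document if any of them is flagged. There are at most $L^2$ tests, which gives statement 1.

**Edits.** Except with probability $2R\alpha'\le\alpha$, all complete blocks are flagged. Except with probability $\alpha+\alpha'\le2\alpha$, every token has conditional probability at least $\alpha/(nV)$. On the latter event each block has empirical entropy at most $H_0+\log(nV/\alpha)$.

If there are fewer than $R$ complete blocks, it follows that $\sigma(X)<2R\,(H_0+\log(nV/\alpha))=O(R\Lambda\log n)$. Otherwise there are $r+1$ disjoint flagged blocks, and $r$ edits leave at least one of them intact. ∎

## B Proofs for the Lower Bounds

### B.1 Proof of Lemma 6.5

The answer to a call at $u$ depends only on the variables attached to prefixes of $u$, including $u$ itself. Until the sampler calls $v$, it calls no extension of $v$. Whether it ever calls $v$ is therefore determined by the key, the private randomness, and the variables attached to strings that do not have $v$ as a prefix. The event $\mathcal E(v,\tau)$ depends only on variables attached to proper prefixes of $v$. This proves the first claim.

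For the second, $\mathcal E(v',\tau')$ is the intersection of $\mathcal E(v,\tau)$ with an event determined by the variables attached to $v$ and its extensions. Since a call at $v'$ requires a call at $v$,
$$\rho(v',\tau')\le\mathbb P\big(v\text{ is called}\mid\mathcal E(v',\tau')\big)=\rho(v,\tau).$$
This proves the second claim. ∎

### B.2 Proof of Lemma 6.6

The terms of $G_i$ with $t=\tau_i$ and $t=\tau_i-1$ are each at most $1$. Let $G_i'$ be the sum of the other terms. By Markov's inequality, it suffices to show that $\sum_i\mathbb E\,G_i'\le Q/(jM)$.

Fix $i$. Let $(v,\nu)$ be a labelled string that ends where slot $i$ begins. Let $3\le l\le m$, and let $z$ be a binary string of $l-1$ cells. Consider the event that $X$ begins with $vz$ and that its first $i$ free cells are given by the list $(\nu,l)$. On this event, Lemma 6.5 gives
$$G_i'\le\sum_{t\le l-2}\frac{\rho(vz,(\nu,t))}{\rho(v,\nu)}.$$

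The event implies that $\mathcal E(v,\nu)$ holds, that $v$ is called, that $J(v)=l$, and that the $l-1$ forced cells after $v$ spell $z$. By Lemma 6.5, its probability is at most
$$\mathbb P(\mathcal E(v,\nu))\,\rho(v,\nu)\,m^{-1}M^{-(l-1)}.$$
On the other hand, for $t\le l-2$,
$$\mathbb P\big(\mathcal E(vz,(\nu,t))\big)=\mathbb P(\mathcal E(v,\nu))\,m^{-1}M^{-(l-2)},$$
because one of the cells of $z$ is now free. Summing over all choices gives
$$\mathbb E\,G_i'\le\frac1M\sum_{v,\nu,l,z}\ \sum_{t\le l-2}\mathbb P\big(\mathcal E(vz,(\nu,t))\text{ holds and }vz\text{ is called}\big).$$

In each term the last cell of $z$ is forced, since $t\le l-2$. Also, the model determines the label of each string. The sum is therefore at most the expected number of called strings of positive probability that end with a full forced cell of slot $i$.

Charge each such string to its $j$ prefixes whose last token lies in this cell. All of these prefixes are called. No prefix is charged twice, because the content of a forced cell is determined by the string before it. Over all slots there are thus at most $Q/j$ such strings, and the lemma follows. ∎

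### B.3 Proof of Lemma 6.7

Let $\mu=k/\gamma$. The indicator is at most $e^{k}\prod_ie^{-\mu G_i}$. For any nonnegative numbers $a_1,\dots,a_m$, comparison with an integral gives
$$\sum_{t=1}^ma_t\,e^{-\mu(a_1+\dots+a_t)}\le\int_0^\infty e^{-\mu u}\,du=\frac1\mu.$$
The function $\pi_i(\cdot)$ depends only on $x$ and $\tau_1,\dots,\tau_{i-1}$. We may therefore sum over $\tau_k,\tau_{k-1},\dots,\tau_1$ in turn, applying this bound each time. The total is at most $e^k\mu^{-k}=(e\gamma/k)^k$. ∎

### B.4 Proof of Lemma 6.8

If $(h,D)=(0,1)$, then $B$ is empty. Otherwise $T\ge256$ and $8T^2\le2^h\le16T^2$. Since $\sum_y\rho(y)\le Q$,
$$|B|\le2^{h-16}\le2^{-12}T^2.$$

Run the sampler $T$ times on the same model. Under plain sampling, two of the openings coincide with probability at most $T^2/2^{h+1}\le1/16$. By Condition 2, they coincide with probability at most $3/16$ under the watermark.

Given the key and the model, the watermarked openings are i.i.d. Let $\beta$ be the conditional probability that an opening lies in $B$, and suppose that $\beta\ge1/8$. By Chernoff's bound, at least $T/16\ge16$ openings lie in $B$, except with probability $e^{-T/64}\le e^{-4}$.

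By Maclaurin's inequality, the probability that $t$ i.i.d. draws from $B$ are distinct is largest for the uniform law. It is thus at most $\exp(-t(t-1)/(2|B|))$, which is at most $e^{-7}$ when $t\ge T/16$. So when $\beta\ge1/8$, two openings coincide with conditional probability at least $1-e^{-4}-e^{-7}\ge15/16$.

It follows that $\mathbb P(\beta\ge1/8)\le1/5$. Hence $\mathbb E\beta\le1/5+1/8<1/3$. ∎

### B.5 Proof of Proposition 5.1

Let $\beta=\sqrt{\lambda/(2n)}$. Define a random binary model in which each string is independently free with probability $\beta$. The bit after a free string is fair. The bit after any other string is forced to a value chosen uniformly in advance.

With only $n$ calls, the sampler calls exactly the proper prefixes of its output, in order. Each answer is independent of the key and of everything seen before.

The number of free prefixes is therefore binomial with mean $n\beta=\sqrt{n\lambda/2}\ge11.3$. By Chernoff's bound it is at least $n\beta/2$ with probability at least $3/4$. In that case $\sigma(X)\ge(n\beta/2)\log2\ge\sqrt{n\lambda}/5$.

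Given the key and the past, each value of the next bit has probability at least $(1-\beta)/2$. Hence, given the key, the density of $X$ with respect to the uniform law on $\{0,1\}^n$ has second moment at most $(1+\beta^2)^n\le e^{\lambda/2}$ under that law. By the Cauchy–Schwarz inequality and Condition 1, $X$ is flagged with probability at most $\sqrt\alpha\,e^{\lambda/4}=e^{-\lambda/4}\le e^{-4}$.

So for some model, with probability at least $3/4-e^{-4}>\delta$, the output has $\sigma(X)\ge\sqrt{n\lambda}/5$ and is not flagged. ∎
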